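\documentclass[prd,twocolumn,a4paper,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\w}{{\bf w}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{{\cal E}}
\newcommand{\eb}{{\bar\epsilon}}
\newcommand{\Tb}{{\bar T}}

\begin{document}

\title{Exact scaling laws for non-interacting strings and $p$-branes in $(N+1)$-dimensional FRW universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the scaling laws of non-interacting random-walk strings, and of $p$-branes with one curved direction, from the Nambu-Goto equations, with no closure assumption or fitted parameter. For $a\propto t^\beta$ with $0<\beta<1$ there is a transition at $\beta=2/(p+3)$, independently of $N$. Above it the density is of order $a^{1-D}/t$, where $D=N-p$, so the linear scaling predicted by the velocity-dependent one-scale model fails whenever $D\ge2$. At the transition, which for ordinary strings is the radiation era, the density has a logarithmic enhancement whose coefficient we compute exactly.
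\end{abstract}
\maketitle

\section{Introduction}

Brane inflation can leave behind strings and higher-dimensional defects \cite{Sarangi} that rarely reconnect \cite{Jackson}. Thin $p$-branes in $N>2p+1$ spatial dimensions generically miss each other altogether \cite{SA}. It is therefore important to know how fast expansion alone dilutes a network.

The standard answer comes from the Velocity-dependent One-Scale (VOS) model \cite{MS}, which Sousa and Avelino extended to $p$-branes in $(N+1)$-dimensional Friedmann-Robertson-Walker (FRW) universes \cite{SA}. It describes a network of tension $\sigma_p$ and codimension $D=N-p$ by its root mean square velocity $\bar v$ and a length $L$, with mean density $\bar\rho=\sigma_p/L^D$. For $a\propto t^\beta$ and no interactions, it gives
\begin{equation}
L\propto t\,,\qquad \bar v^2=\frac{D(1-\beta)}{(p+1)\beta}
\label{vos}
\end{equation}
when $D/N<\beta<1$ \cite{SA} (see also \cite{Martins}). For $\beta\le D/N$ it gives $\bar\rho\propto a^{-N}$ \cite{AS}.

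Other arguments point elsewhere. Vilenkin's early estimate for Brownian strings in three dimensions, which assumes that they straighten on the horizon scale, gives $\bar\rho\propto1/(at)$ \cite{Vilenkin}. Simulations with a small reconnection probability show $L$ separating from the correlation length, and have been fitted by a model in which the latter is set equal to $t$ \cite{AvS}. Models with further lengthscales have also been developed \cite{ACK,Miranda}. All of these descriptions close the averaged equations by a phenomenological assumption.

In this paper we obtain the scaling laws without such an assumption, for infinite random-walk strings released from rest in any dimension, and for the corresponding $p$-branes with one curved direction. The main results are the two-sided law (\ref{main}) and the exact asymptotics (\ref{deficit}) and (\ref{log}). They show that Eq.~(\ref{vos}) overestimates $\bar v^2$ for strings by a factor of $D$. For $N=3$ they prove Vilenkin's estimate in the matter era, and show that both that estimate and the VOS model miss an unbounded factor in the radiation era.

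Sec.~\ref{dyn} recasts the equation of motion as a telegraph system. Sec.~\ref{macro} derives exact averaged equations. The scaling laws are proved in Sec.~\ref{laws}, and the exact amplitudes at and below the transition in Sec.~\ref{crit}. Sec.~\ref{conc} summarizes the results and their limits.

\section{$p$-brane dynamics\label{dyn}}

We use the metric $ds^2=a^2(-d\eta^2+d\x\cdot d\x)$, with $a\propto t^\beta$, $0<\beta<1$, and $\eta\propto t/a$. Friction and gravitational backreaction are neglected. The branes are products of a curve $\x(\sigma,\eta)\in\mathbb{R}^{D+1}$ with $p-1$ flat directions, which is no restriction for strings. Their Nambu-Goto action is that of a string in a universe with scale factor
\begin{equation}
b=\left(\frac{a}{a_0}\right)^{\frac{p+1}{2}}=\left(\frac{\eta}{\eta_0}\right)^{\nu},\quad
\nu=\frac{(p+1)\beta}{2(1-\beta)}\,,
\end{equation}
where the subscript $0$ refers to the time of formation. Dots and primes denote $\partial_\eta$ and $\partial_\sigma$, and we set $h=\dot b/b$ and $v=|\dot\x|$. In the transverse gauge the equations of motion are \cite{TB,SA}
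\begin{gather}
\partial_\eta(b^2\epsilon\dot\x)=(b^2\x'/\epsilon)'\,,\qquad
\dot\epsilon=-2hv^2\epsilon\,,\label{eom}\\
\dot\x\cdot\x'=0\,,\qquad v^2+\x'^2/\epsilon^2=1\,.
\end{gather}
In particular, for $\eta_1\le\eta_2$,
\begin{equation}
\frac{b^2(\eta_1)}{b^2(\eta_2)}\le\frac{\epsilon(\sigma,\eta_2)}{\epsilon(\sigma,\eta_1)}\le1\,.
\label{comp}
\end{equation}

Initially the curve is at rest, $\epsilon=1$, and its shape $\x_0(\sigma)$ is a random walk of step $\ell$, the usual description of infinite strings at formation \cite{VV}. That is, $\x_0'$ is constant on each interval $(j\ell,(j+1)\ell)$, and its values are independent, identically distributed unit vectors of zero mean.

We set $\ell=1$ except in the final formulae. The letters $c$ and $C$ denote positive constants independent of time, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{Global evolution}

Existence for all time follows by the method of characteristics, as for two-dimensional wave maps \cite{Gu}. Label a worldsheet point by the initial positions $r\le s$ of the two characteristics $d\sigma/d\eta=\pm1/\epsilon$ through it. With $X=(\eta,\x)$, $U=\partial_sX$ and $V=-\partial_rX$, the equation of motion is
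\begin{equation}
\partial_rU=-\partial_sV=h\,(U^0V^0+{\bf U}\cdot{\bf V},\;U^0{\bf V}+V^0{\bf U})\,,
\end{equation}
with $2U=(1,\x_0')$ and $2V=(1,-\x_0')$ on $r=s$.

These are parallel transport equations, so $U$ and $V$ remain null and future directed. Hence $0\le U^0V^0+{\bf U}\cdot{\bf V}\le2U^0V^0$, and integration gives
\begin{equation}
1/(2b^2)\le U^0,V^0\le1/2\,.
\label{UV}
\end{equation}
The upper bound allows Picard iteration to be continued to all $s-r$. The lower bound shows that $\eta(r,s)$ increases as $[r,s]$ is enlarged, and tends uniformly to infinity with $s-r$.

Transporting $\sigma$ along $U/U^0+V/V^0$ recovers the transverse gauge. The solution is Lipschitz, is smooth between kinks, and satisfies Eq.~(\ref{eom}) weakly across them. Its value at $(r,s)$ depends only on the initial data in $[r,s]$.

\subsection{Telegraph form}

Define the momentum potential
\begin{equation}
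\w=b^{-2}\int_{\eta_0}^{\eta}b^2\,\frac{\x'}{\epsilon}\,d\tilde\eta\,,
\end{equation}
so that $b^2\w$ is the familiar worldsheet dual of $\x$. By Eq.~(\ref{eom}),
\begin{equation}
\w'=\epsilon\dot\x\,,\qquad \dot\w+2h\w=\x'/\epsilon\,.
\label{w}
\end{equation}
The combinations ${\bf A}_\pm=\x\pm\w$ therefore obey
\begin{equation}
(\partial_\eta\mp\epsilon^{-1}\partial_\sigma){\bf A}_\pm=h\,({\bf A}_\mp-{\bf A}_\pm)\,,
\end{equation}
with ${\bf A}_\pm=\x_0$ initially.

This is the telegraph system of Goldstein and Kac \cite{Kac}, and iterating its integral form along characteristics gives their path representation. Start at $(\sigma,\eta)$ and follow a characteristic backwards in time, initially towards larger ($+$) or smaller ($-$) $\sigma$. Reverse direction at the events of a Poisson process of rate $h$, and call the arrival point $\Sigma_\pm$. Then
\begin{equation}
{\bf A}_\pm(\sigma,\eta)=\Ex_{\rm path}\,\x_0(\Sigma_\pm)\,.
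\label{kac}
\end{equation}
The characteristics depend on the solution, but the reversal times do not.

Since $\Sigma_\pm\in[r,s]$, the points ${\bf A}_\pm$ and $\x$ lie in the convex hull of $\x_0([r,s])$, and
\begin{equation}
|\w|\le\tfrac12\,{\rm diam}\;\x_0([r,s])\,.
\label{hull}
\end{equation}
This maximum principle holds for the full nonlinear motion.

\section{Exact averaged equations\label{macro}}

Let $\Ex$ be the expectation over initial data. For a quantity $A$ unaffected by translations of $\x$, put $\langle A\rangle=\Ex\int_0^1A\,d\sigma$. At a fixed time the range of dependence is finite, so $\langle A\rangle$ is also, almost surely, the average along one infinite curve. Total $\sigma$ derivatives average to zero.

With $\eb=\langle\epsilon\rangle$, a homogeneous network of such branes has
\begin{equation}
\bar\rho=\bar\rho_0\left(\frac{a_0}{a}\right)^{D}\eb\,,\quad
\bar v^2=\frac{\langle\epsilon v^2\rangle}{\eb}=-\frac12\frac{d\ln\eb}{d\ln b}\,.
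\label{rho}
\end{equation}
We use this interpretation for $D\ge2$, where an isotropic walk is transient. The statements about $\eb$ also hold for $D=1$.

Introduce
\begin{gather}
\En=b\eb\,,\qquad g=\langle\w\cdot\x'\rangle\,,\nonumber\\
Q=\langle\epsilon\w^2\rangle\,,\qquad Q_v=\langle\epsilon v^2\w^2\rangle\le Q\,.
\end{gather}
For strings, $\En$ is the energy in a comoving volume divided by its initial value. Eq.~(\ref{w}) gives the local identity
\begin{equation}
b^{-2}\partial_\eta(b^2\w\cdot\x')-(\w\cdot\dot\x)'=\epsilon(1-2v^2)=\frac{\partial_\eta(b\epsilon)}{hb}\,.
\label{local}
\end{equation}
This is a virial relation (compare \cite{AP}), in a form that can be averaged over an infinite brane. Averaging it, and differentiating $Q$, we find
\begin{gather}
\dot g+2hg=\eb(1-2\bar v^2)=\dot\En/(hb)\,,\label{g}\\
\dot Q=2g-4hQ-2hQ_v\,.\label{Q}
\end{gather}

Now set $f=b(h^2-\dot h)=\nu(\nu+1)b/\eta^2$ and
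\begin{equation}
F=\En-hbg-\tfrac12fQ\,.
\end{equation}
The terms in $g$ cancel in $\dot F$, leaving
\begin{align}
\dot F&=(2hf-\dot f/2)Q+hfQ_v\nonumber\\
&=\frac{f}{\eta}\left[\left(1+\frac{3\nu}{2}\right)Q+\nu Q_v\right]\ge0\,,
\label{F}
\end{align}
with $F(\eta_0)=1$. Since $|\x'|\le\epsilon$, we have $g^2\le\eb Q$, and so $hb|g|\le(\En+h^2bQ)/2$. Together with $f\ge h^2b$, this yields
\begin{equation}
\tfrac23F\le\En\le2F+2fQ\,.
\label{EF}
\end{equation}

Randomness plays no part in these identities, which also hold for integrals around a closed curve. Thus a string loop of any shape released from rest always keeps at least $2/3$ of its initial energy. By Eq.~(\ref{rho}), this proves for such loops the bound $\bar v^2\le1/2$ anticipated in \cite{SA}, as a long-time average over $\ln a$.

\section{Frictionless scaling regimes\label{laws}}

Eqs.~(\ref{F}) and (\ref{EF}) reduce the problem to estimating $Q$. We do this by cutting the curve into independent pieces, each as large as the worldsheet horizon. The martingale inequalities and limit theorems used below may be found in \cite{Kallenberg}.

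\subsection{Causal blocks}

Fix $\eta_*\ge2\eta_0$ and an integer $r_0$. Let $r_{j+1}$ be the least integer $s>r_j$ with $\eta(r_j,s)\ge\eta_*$, and define
\begin{gather}
I_j=[r_j,r_{j+1}]\,,\qquad T_j=r_{j+1}-r_j\,,\nonumber\\
d_j={\rm diam}\;\x_0(I_j)\,,\qquad m_j=\int_{I_j}\epsilon(\sigma,\eta_*)\,d\sigma\,.
\end{gather}
Since $\eta(r_j,s)$ depends only on the steps in $[r_j,s]$, the $r_j$ are stopping times of the walk. They are bounded by Eq.~(\ref{UV}). The blocks of steps are therefore independent and identically distributed.

Write $\Tb=\Tb(\eta_*)=\Ex T_j$. Optional stopping and Doob's $L^2$ inequality give
\begin{equation}
\Ex|\x_0(r_{j+K})-\x_0(r_j)|^2=K\Tb\,,\quad \Ex d_j^2\le16\Tb\,.
\label{wald}
\end{equation}
If $T_j>kn$, each of $k$ consecutive intervals $[r,s]$ of length $n$ has $\eta(r,s)<\eta_*$. Hence ${\rm Pr}(T_j>kn)\le{\rm Pr}(T_j>n)^k$, which is at most $2^{-k}$ for $n=\lceil2\Tb\rceil$. With Burkholder's inequality, this gives
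\begin{equation}
\Ex T_j^2\le C\Tb^2\,,\qquad \Ex d_j^4\le C\Tb^2\,.
\label{mom}
\end{equation}

The characteristics entering $I_j$ from its two ends do not meet before $\eta_*$, so neither has crossed the block by then. For $j\ge1$ and $\eta\le\eta_*$, the solution at $\sigma=r_j$ thus depends only on $I_{j-1}\cup I_j$. On $I_j$ it depends only on $I_{j-1}\cup I_j\cup I_{j+1}$. Applying the law of large numbers to the blocks, we obtain
\begin{equation}
\langle A\rangle=\frac1\Tb\,\Ex\int_{I_1}A\,d\sigma\qquad(\eta\le\eta_*)\,.
\label{renew}
\end{equation}

Although the length of a block is random, its energy is fixed up to constants. Let $\mu(\eta)$ be the integral of $\epsilon$ between a characteristic and its initial value of $\sigma$. Eq.~(\ref{eom}) gives $1-2h\mu\le\dot\mu\le1$. At time $\eta_*$, the right-moving characteristic from $r_j$ is still in $I_j$, but it has already met the left-moving one from $r_{j+1}-1$. Therefore
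\begin{equation}
\frac{1}{b^2(\eta_*)}\int_{\eta_0}^{\eta_*}b^2d\eta\le m_j\le2(\eta_*-\eta_0)+1\,.
\end{equation}
Thus $m_j\asymp\eta_*$ in every realization, and Eq.~(\ref{renew}) gives
\begin{equation}
\eb(\eta)\,\Tb(\eta)\asymp\eta\,.
\label{eT}
\end{equation}

\subsection{Bounds on $Q$}

On $I_1$, Eq.~(\ref{hull}) gives $2|\w|\le d_0+d_1+d_2$. Taking $\eta_*=\eta$ in Eqs.~(\ref{wald})--(\ref{renew}), we get
\begin{equation}
Q\le C\eta\,,\quad\langle\epsilon|\w|^4\rangle\le C\eta\Tb\,,\quad\langle|\w|\rangle\le C\Tb^{1/2}\,.
\label{up}
\end{equation}
The first bound also holds for $\eta<2\eta_0$, because $|\w|\le\eta-\eta_0$.

For a lower bound, take $\eta_*=2\eta_1$, $K=256$ and $J=[r_1,r_{K+1}]$. Let ${\bf\Delta}(\eta)=\x(r_{K+1},\eta)-\x(r_1,\eta)$. The root mean square of ${\bf\Delta}(\eta_0)$ is $16\,\Tb^{1/2}$. By the convex hull property, for all $\eta\le\eta_*$,
\begin{equation}
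|{\bf\Delta}(\eta)-{\bf\Delta}(\eta_0)|\le\max(d_0,d_1)+\max(d_K,d_{K+1})\,,
\end{equation}
and the right side has root mean square at most $2(32\Tb)^{1/2}<12\,\Tb^{1/2}$. Choose a smooth $\phi\ge0$ of unit integral supported in $(\eta_1,2\eta_1)$, with $\phi\le C/\eta_1$ and $|\dot\phi|\le C/\eta_1^2$. Then
\begin{equation}
\Ex\left|\int\phi\,{\bf\Delta}\,d\eta\right|^2\ge16\Tb\,.
\label{Dlow}
\end{equation}

On the other hand, $\partial_\eta(\epsilon\w)=\x'-2h(1+v^2)\epsilon\w$, so
\begin{equation}
\int\phi\,{\bf\Delta}\,d\eta=\int\!\!\int_J\left[2h(1+v^2)\phi-\dot\phi\right]\epsilon\w\,d\sigma d\eta\,.
\end{equation}
The bracket is $O(\eta_1^{-2})$. By Eq.~(\ref{comp}) and $m_j\le C\eta_1$, the integral of $\epsilon$ over $J\times[\eta_1,2\eta_1]$ is at most $C\eta_1^2$. The Cauchy-Schwarz inequality and Eq.~(\ref{renew}) then bound the left side of Eq.~(\ref{Dlow}) by $C\eta_1^{-2}\Tb\int_{\eta_1}^{2\eta_1}Q\,d\eta$. The unknown $\Tb$ cancels, leaving
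\begin{equation}
\int_{\eta_1}^{2\eta_1}Q\,d\eta\ge c\,\eta_1^2\qquad(\eta_1\ge\eta_0)\,.
\label{low}
\end{equation}

\subsection{Scaling laws}

Eq.~(\ref{F}) says that $\dot F\asymp bQ/\eta^3$. We insert Eqs.~(\ref{up}) and (\ref{low}), sum over successive doublings of $\eta$, and use Eq.~(\ref{EF}). The term $fQ\le Cb/\eta$ is at most of the order of the last doubling. The result, valid for all $\eta\ge\eta_0$, is
\begin{equation}
\boxed{\;b\,\eb\asymp1+\ell\int_{\eta_0}^{\eta}\frac{b(\tilde\eta)}{\tilde\eta^{2}}\,d\tilde\eta\;}
\label{main}
\end{equation}
with constants depending only on $\nu$ and $\ell/\eta_0$.

The integral ceases to converge at $\nu=1$, that is, at $\beta_c=2/(p+3)$. By Eq.~(\ref{rho}), at late times
\begin{equation}
\bar\rho\asymp\begin{cases}
a^{-D-(p+1)/2}\,,&\beta<\beta_c\,,\\
a^{-D-(p+1)/2}\ln(a/a_0)\,,&\beta=\beta_c\,,\\
a^{1-D}/t\,,&\beta>\beta_c\,,
\end{cases}
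\label{three}
\end{equation}
and
\begin{equation}
\lim_{a\to\infty}\frac{\int_{a_0}^a\bar v^2\,d\ln\tilde a}{\ln(a/a_0)}
=\min\left[\frac12,\frac{1-\beta}{(p+1)\beta}\right].
\end{equation}
In all three regimes $L/t\le Ct^{-(1-\beta)(D-1)/D}$. Linear scaling is thus impossible for $D\ge2$ at every $0<\beta<1$. Closed branes present at formation can only add to $\bar\rho$, so they do not alter this conclusion.

Table~\ref{tab} gives the comparison for strings. In the ordinary matter era, $\bar\rho\asymp t^{-5/3}$ and $\bar v^2$ averages to $1/4$, whereas the VOS values are $t^{-2}$ and $1/2$.

\begin{table}
\caption{\label{tab}Non-interacting strings for $N\ge3$, with $\beta_N=1-1/N$. The last column is an average over $\ln a$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{VOS \cite{SA,AS}}&\multicolumn{2}{c}{Nambu-Goto}\\
$\beta$&$\bar\rho$&$\bar v^2$&$\bar\rho$&$\bar v^2$\\ \hline
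$(0,\frac12)$&$a^{-N}$&$\frac12$&$a^{-N}$&$\frac12$\\
$\frac12$&$a^{-N}$&$\frac12$&$a^{-N}\ln a$&$\frac12$\\
$(\frac12,\beta_N]$&$a^{-N}$&$\frac12$&$a^{2-N}/t$&$\frac{1-\beta}{2\beta}$\\
$(\beta_N,1)$&$t^{1-N}$&$\frac{(N-1)(1-\beta)}{2\beta}$&$a^{2-N}/t$&$\frac{1-\beta}{2\beta}$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof of Eq.~(\ref{main}) does not need an exact power law. It uses only $\dot h\le0$, $h\asymp1/\eta$, $f\asymp b/\eta^2$ and $2hf-\dot f/2\asymp b/\eta^3$. For strings in a three-dimensional universe of radiation and matter, $b\propto\eta+\eta^2/\eta_e$ with $\eta_e$ constant. Then $f=bh^2(2-q)$ and $2hf-\dot f/2=bh^3(5-4q)$, where $q=b\ddot b/\dot b^2\in[0,1/2]$. Eq.~(\ref{main}) therefore holds throughout the radiation-matter transition.

\section{Slow and critical expansion\label{crit}}

For a power law with $0<\nu\le1$ we can go further and find exact amplitudes. Let $\eta\to\infty$ be a reference time and put
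\begin{equation}
\tau=\frac{\eta}{(1+\nu)\eb(\eta)}\asymp\Tb(\eta)\,.
\end{equation}
Eq.~(\ref{main}) gives $\tau\to\infty$ and $\tau/\eta^2\to0$. At $\nu=1$ the second limit is due to the logarithm. We write worldsheet points as $(z\tau,u\eta)$, with $(z,u)$ in a compact subset of $\mathbb{R}\times(0,\infty)$. Limits and orders of random quantities are meant in probability.

\subsection{Self-averaging}

From $Q\le C\eta$ and $g^2\le\eb Q$ we have $F/\En=1+O(\sqrt\tau/\eta)$. Eq.~(\ref{F}) also gives $F(u\eta)-F(\eta)=O(\En\tau/\eta^2)$. Hence
\begin{equation}
F/\En\to1\,,\qquad\En(u\eta)/\En(\eta)\to1\,.
\label{slow}
\end{equation}
For $\nu<1$, $F$ is monotone and bounded, so the first law in Eq.~(\ref{three}) holds with a convergent amplitude.

We now show that the energy becomes uniform in $z$:
\begin{equation}
M(z,u)\equiv\frac{b(u\eta)}{\tau\En(\eta)}\int_0^{z\tau}\epsilon(\sigma,u\eta)\,d\sigma\to z\,.
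\label{M}
\end{equation}
Fix a small $\delta>0$ and form the blocks for $\eta_*=\delta\eta$, starting to the left of the range of $z$ considered. Let $n=\tau/\Tb(\delta\eta)$. By Eqs.~(\ref{eT}) and (\ref{slow}), $n\asymp\delta^{-1-\nu}$ at large $\eta$, with constants independent of $\delta$.

The sequences $T_j/\Tb$ and $m_j/\Ex m_1$, $j\ge1$, have unit mean and bounded variance. Each splits into three subsequences of independent terms, according to $j$ modulo $3$. By Kolmogorov's maximal inequality, their sums over the first $k$ blocks equal $k+O(\sqrt n)$, uniformly for $k=O(n)$. A bounded range of $z$ is therefore covered by blocks of length $O(n^{-1/2}\tau)$. Since $\Ex m_1/\Tb=\eb(\delta\eta)$, it also follows that
\begin{equation}
M(z,\delta)=z+O(n^{-1/2})+o(1)\,.
\end{equation}

To pass from $\delta$ to $u$, multiply Eq.~(\ref{local}) by $hb\,\psi(\sigma/\tau)$, with $\psi$ smooth and compactly supported. Integrate by parts over $\sigma$ and over the times from $\delta\eta$ to $u\eta$. By Eq.~(\ref{up}), the terms containing $\w\cdot\x'$ have mean modulus $O(b\tau\sqrt{\eb/\eta})$, and the term containing $\w\cdot\dot\x$ has mean modulus $O(b\sqrt\tau)$. Dividing by $\tau\En$, we find, at fixed $\delta$,
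\begin{equation}
\Ex\left|\int\psi\,\partial_z[M(z,u)-M(z,\delta)]\,dz\right|=O\!\left(\frac{\sqrt\tau}{\eta}\right).
\end{equation}
Letting $\eta\to\infty$ and then $\delta\to0$ shows that the positive measure $\partial_zM\,dz$ tends to $dz$. This proves Eq.~(\ref{M}). The convergence is locally uniform, because $M$ is monotone in $z$ and $\epsilon$ is monotone in time.

Put $\hat\epsilon=\epsilon/\eb(\eta)$. Eq.~(\ref{M}) and the second of Eqs.~(\ref{eom}) give the weak limits of positive measures
\begin{equation}
\hat\epsilon\rightharpoonup u^{-\nu}\,,\qquad
\hat\epsilon v^2=-\frac{u}{2\nu}\partial_u\hat\epsilon\rightharpoonup\tfrac12u^{-\nu}\,.
\label{weak}
\end{equation}

\subsection{Limit of the momentum potential}

By Eq.~(\ref{comp}), a characteristic from $(z_1,u)$ to $(z_2,u+\Delta u)$ satisfies
\begin{equation}
M(z_2,u)-M(z_1,u)=\pm(1+\nu)u^\nu\Delta u+O(\Delta u^2)\,.
\end{equation}
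Sum this over a fixed partition, use Eq.~(\ref{M}), and then refine the partition. The characteristics converge, locally uniformly, to the curves $z={\rm constant}\pm u^{1+\nu}$.

A path in Eq.~(\ref{kac}) reverses with intensity $\nu\,du/u$, so the number of reversals at $u>\delta$ is finite and has a distribution independent of $\eta$. Between $\delta\eta$ and $\eta_0$ the path stays within three blocks, so $z$ changes by $O(n^{-1/2})$. Taking $\eta\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}
\Sigma_\pm/\tau\to z\pm u^{1+\nu}Y\,,
\end{equation}
where $Y\in[-1,1]$ depends only on the reversal times.

Let $\theta=\nu/(1+\nu)$. At the first reversal, $u^{1+\nu}$ has fallen by a factor $Z$ with law ${\rm Beta}(\theta,1)$. Scale invariance gives
\begin{equation}
\frac{1-Y}{2}=Z\,\frac{1+\tilde Y}{2}\,,
\end{equation}
where $\tilde Y$ has the law of $Y$ and is independent of $Z$. This relation determines the law, since products of independent copies of $Z$ tend to zero. The product of independent ${\rm Beta}(\theta,1)$ and ${\rm Beta}(1+\theta,\theta)$ variables is ${\rm Beta}(\theta,1+\theta)$, which is therefore the law of $(1-Y)/2$. Thus $Y$ has density
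\begin{equation}
(1+y)(1-y^2)^{\theta-1}/B(\tfrac12,\theta)\,,
\end{equation}
where $B$ is the Euler beta function. Its even part is the known Euler-Poisson-Darboux kernel \cite{GO}.

By Donsker's theorem, ${\bf S}(z)=[\x_0(z\tau)-\x_0(0)]/\sqrt\tau$ converges in law, locally uniformly, to a Brownian motion with $\Ex|{\bf S}(z)|^2=|z|$. In particular it is locally bounded and equicontinuous with high probability, so we may take the limit inside Eq.~(\ref{kac}). After an integration by parts, $\w/\sqrt\tau$ differs by a locally uniform $o(1)$ from
\begin{equation}
{\bf W}=\frac{\int_{-1}^1(1-y^2)^\theta\,d_y{\bf S}(z+u^{1+\nu}y)}{2\theta B(\frac12,\theta)}\,.
\end{equation}
In the Brownian limit,
\begin{equation}
\Ex{\bf W}^2=c_\theta u^{1+\nu}\,,\qquad
c_\theta=\frac{B(\frac12,2\theta+1)}{4\theta^2B(\frac12,\theta)^2}\,.
\label{var}
\end{equation}

\subsection{Exact amplitudes}

Because the convergence of $\w/\sqrt\tau$ is uniform, its square may be multiplied by the weak limits (\ref{weak}). Expectations converge as well. Indeed, on a compact rectangle in $(z,u)$,
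\begin{equation}
\int\hat\epsilon\,\frac{\w^2}{\tau}\le\left(\int\hat\epsilon\right)^{1/2}\left(\int\hat\epsilon\,\frac{|\w|^4}{\tau^2}\right)^{1/2}.
\end{equation}
The first integral on the right is uniformly integrable, since it is positive and converges to the same constant as its mean. The second has bounded mean by Eq.~(\ref{up}). The left side is therefore uniformly integrable.

Eqs.~(\ref{weak}) and (\ref{var}) now give, as distributions in $u$,
\begin{equation}
\frac{Q(u\eta)}{\eta}\rightharpoonup\frac{c_\theta u}{1+\nu}\,,\qquad
\frac{Q_v(u\eta)}{\eta}\rightharpoonup\frac{c_\theta u}{2(1+\nu)}\,.
\label{Qlim}
\end{equation}
By Eq.~(\ref{Q}), $g(u\eta)\rightharpoonup(1+4\theta)c_\theta/2$. Eq.~(\ref{g}) then yields
\begin{equation}
\boxed{\;\frac{\eb\,(1-2\bar v^2)}{h\ell}\rightharpoonup
C_\nu\equiv\frac{(1+4\theta)B(\frac12,2\theta+1)}{4\theta^2B(\frac12,\theta)^2}\;}
\label{deficit}
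\end{equation}
Explicitly, the left side, evaluated at $u\eta$ and averaged over $u$ with any smooth weight of compact support in $(0,\infty)$, tends to $C_\nu$. This constant is independent of the codimension and of the distribution of step directions. It tends to $1/2$ as $\nu\to0$, and $C_1=4/\pi^2$.

At $\nu=1$, Eq.~(\ref{F}) reads $dF/d\ln\eta=(5Q+2Q_v)/(\eta_0\eta)$. This is bounded, and by Eq.~(\ref{Qlim}) its weak limit is $3c_{1/2}/\eta_0=4/(\pi^2\eta_0)$. Hence $F(2\eta)-F(\eta)\to4\ln2/(\pi^2\eta_0)$. Summing over doublings and using $F/\En\to1$, we conclude that
\begin{equation}
\boxed{\;\eb=\frac{4\ell}{\pi^2}\,\frac{\ln(\eta/\eta_0)}{\eta}\,[1+o(1)]\quad(\beta=\beta_c)\;}
\label{log}
\end{equation}
For strings in the ordinary radiation era this becomes
\begin{equation}
\frac{\bar\rho\,a^3}{\bar\rho_0a_0^3}=\frac{4}{\pi^2}\,H_0\lambda_0\ln\frac{a}{a_0}\;[1+o(1)]\,,
\end{equation}
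where $H_0$ and $\lambda_0=a_0\ell$ are the Hubble parameter and the physical step length at formation.

These results suggest how the VOS model should be amended, although this remark is one of modelling and is not used above. The effective physical step of the evolved walk is $\lambda=a\ell/\eb$. It is of order $t$ for $\beta>\beta_c$ and of order $t/\ln t$ at $\beta_c$, while $L/t$ decays as a power for $D\ge2$. If the curvature force is written as $k/\lambda$, in the manner of \cite{AvS}, and balanced against the damping $(p+1)H\bar v$, then Eq.~(\ref{deficit}) requires $k\simeq\sqrt2\,(1-2\bar v^2)/C_\nu$ near $\bar v^2=1/2$.

\section{Conclusions\label{conc}}

We have determined the scaling laws of non-interacting random-walk strings, and of the associated $p$-branes, for every decelerating power-law expansion and every number of dimensions. The derivation rests on a maximum principle and a monotone energy for the nonlinear Nambu-Goto equations. The transition lies at $\beta=2/(p+3)$ rather than at the VOS value $D/N$, and for $D\ge2$ there is no linear scaling on either side of it. In $3+1$ dimensions, the string energy in a comoving volume grows as $\ln a$ in the radiation era and as $a^{1/2}$ in the matter era, while the VOS scaling solutions keep it constant in both.

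The results concern branes released from rest on a fixed background, without reconnection or friction. Above the transition we have bounded the amplitude on both sides but have not computed it. For $p>1$ the method requires a single curved direction. Branes curved in several directions, and networks with a non-zero reconnection rate, remain open.

\end{document}
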